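# Twelve variables suffice: a dichotomy for first-order logic on ordered structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every monadically dependent class of well-ordered structures with relations of arity at most $r$, every first-order formula is equivalent to one with $\max(12,r+7)$ bound variables. For hereditary classes of finite ordered structures, with extra unary predicates allowed, monadic dependence is also necessary for any bound to exist. This solves the characterisation problem of Immerman and Kozen for such classes. In particular, on a hereditary class of ordered graphs either twelve variables express every sentence or no finite number does, and the dividing line is bounded twin-width. As an application, containment of any permutation pattern is expressible with thirteen variables over all finite permutations.

## 1. Introduction

Immerman and Kozen [14] studied classes of structures on which every first-order formula is equivalent to one with at most $k$ bound variables, which may be reused. As in temporal logic, formulas may mention arbitrary additional unary predicates. By a theorem of Gabbay [11], such a $k$ exists exactly when the class has an expressively complete temporal logic with finitely many, possibly many-dimensional, connectives. Immerman and Kozen asked for a model-theoretic characterisation of these classes. Antonopoulos, Hunter, Raza and Worrell [2] restate the problem in their conclusion.

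**Previous results.** The known positive results concern special families. Three variables suffice for:

- linear orders [15, 14];
- nested words [1];
- the structure $(\mathbb R,<,+1)$ [2];
- linear orders with interval-preserving binary relations (Fortin [10]).

Fortin's theorem settled the more specific questions of [2]. On the negative side, no number of variables suffices for dense orders with an equivalence relation (Venema [17]), or for all finite ordered graphs (Rossman [16]).

**Conventions.** Structures are nonempty. Signatures are finite and relational and contain a symbol $<$ interpreted as a linear order. A *colouring* is an expansion by finitely many unary predicates. A class is *hereditary* if it is closed under isomorphism and induced substructures. We write $\mathrm{FO}^k$ for the formulas using at most $k$ variable names.

A class $\mathcal C$ is *monadically dependent*, or monadically NIP [3], if no single formula $\varphi(\bar x,\bar y)$ induces all finite bipartite graphs on sets of tuples in colourings of members of $\mathcal C$.

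**Theorem 1.** *Let $\mathcal C$ be a monadically dependent class of well-ordered structures, for example finite ones, with relations of arity at most $r$. Put $k=\max(12,r+7)$. Then every first-order formula is equivalent over $\mathcal C$ to one with at most $k$ bound variables. In particular, every sentence is equivalent to a sentence of $\mathrm{FO}^k$.*

The bound does not depend on the class. It is optimal up to an additive constant, since $r$ variables are needed to detect a tuple with distinct entries in an $r$-ary relation.

**Theorem 2.** *For a hereditary class $\mathcal C$ of finite ordered structures of arity at most $r$, the following are equivalent.*

- *(a) $\mathcal C$ is monadically dependent.*
- *(b) Over colourings of $\mathcal C$, every formula is equivalent to one with $\max(12,r+7)$ bound variables.*
- *(c) For some $\ell$, every sentence is equivalent over colourings of $\mathcal C$ to a sentence of $\mathrm{FO}^\ell$.*

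*If $\mathcal C$ consists of ordered graphs, these are also equivalent to the following, in which no colours are used.*

- *(d) $\mathcal C$ has bounded twin-width.*
- *(e) Every sentence is equivalent over $\mathcal C$ to a sentence of $\mathrm{FO}^{12}$.*
- *(f) For some $\ell$, every sentence is equivalent over $\mathcal C$ to a sentence of $\mathrm{FO}^\ell$.*

View a permutation as a finite set with two linear orders $<_1$ and $<_2$.

**Corollary 3.** *For every pattern $\pi$ there is a sentence of $\mathrm{FO}^{13}$ that holds in a finite permutation exactly when the permutation contains $\pi$.*

A sentence of $\mathrm{FO}^k$ can be evaluated in time $O(n^k)$, and by constant-depth circuits of size $O(n^k)$. So on the finite structures of Theorem 1, all first-order properties have constant-depth circuits of one fixed polynomial order of size. Sequential algorithms with a fixed exponent were known for pattern containment [12], for ordered binary structures of bounded twin-width [4], and recently for all monadically dependent classes of binary structures [8]. Those results do not bound the number of variables, and Theorem 1 covers every arity.

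The papers [2, 10] use a stronger form of the $k$-variable property, in which up to $k$ free variables are counted among the $k$ names. The two forms differ in general [13]. Our lower bounds apply to both. Our upper bound is for the bound-variable form.

**Method.** We eliminate quantifiers using Skolem functions of arity at most four, each definable with $k$ variables. The main step is Lemma 9: four parameters separate a point from every element of a set closed under these functions. Quantifier elimination through added functions is familiar from sparse graphs [9]. Our rank is modelled on the grid rank of [4], and the use of finite satisfiability follows Shelah's approach as developed in [6]. The proof of Theorem 1 uses only Ramsey's theorem and compactness.

## 2. Grids

Let $F(\bar x,\bar y)$ be a definable function whose values are single elements, with $|\bar x|=p$ and $|\bar y|=q$. Parameters can be absorbed into $\bar x$. An *$n$-grid* for $F$ consists of tuples $\bar a_i,\bar b_j$ ($i,j\in[n]$) such that the $n^2$ elements $c_{ij}=F(\bar a_i,\bar b_j)$ are distinct.

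A family $\bar a_i,\bar b_j$ is *homogeneous* if the truth of any equation between two expressions
$$F(a^1_{i_1},\dots,a^p_{i_p};\,b^1_{j_1},\dots,b^q_{j_q})$$
depends only on the order type of the $i$-indices and the order type of the $j$-indices. Superscripts denote coordinates.

The following passage from tuples to single elements is known in substance [6]. We need its linear size bound.

**Lemma 4.** *For each formula defining $F$ there are a constant $c$ and two formulas with the following property. If $F$ has a homogeneous $n$-grid in $M$ and $n>c$, then some colouring of $M$ marks an $(n-c)\times(n-c)$ array of distinct elements on which these formulas define "same row" and "same column".*

We call such an array a *board*.

*Proof.* Consider true equations $F(a^1_{i_1},\dots;b^1_{j_1},\dots)=c_{ij}$. Call an argument position *matching* if its index is $i$ (on the $a$-side) or $j$ (on the $b$-side). Choose a true equation with the fewest matching positions.

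By homogeneity, move the nonmatching indices into the first and last $p+q$ elements of $[n]$, and freeze their entries. Let $I$ be the remaining middle interval. The equation now holds for all $i,j\in I$.

Suppose that filling the matching positions with arbitrary indices from $I$ gives the value $c_{ij}$, where $i,j\in I$. By minimality, all these indices are $i$ or $j$, respectively.

For each argument position, mark its permitted entries: one entry if it is frozen, and those indexed by $I$ otherwise. Also mark $\{c_{ij}:i,j\in I\}$. Each marked $c_{ij}$ has a unique preimage in the product of the permitted sets. Two cells are in the same row exactly when their preimages have the same $\bar x$-part. Columns are defined by the $\bar y$-part. ∎

**Lemma 5.** *Let $\mathcal C$ be monadically dependent and $M\models\mathrm{Th}(\mathcal C)$. Let $F$ be definable in $M$.*

1. *$F$ does not have $n$-grids for all $n$.*
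2. *$F$ is not injective in each argument separately on a product of two infinite sets of tuples.*
3. *If $(\bar a_i)$ and $(\bar b_j)$ are mutually indiscernible infinite sequences, then $F(\bar a_i,\bar b_j)$ is independent of $i$ or independent of $j$.*

*Proof.* (1) Otherwise members of $\mathcal C$ have arbitrarily large grids for one formula. By the product Ramsey theorem they have arbitrarily large homogeneous grids, and hence boards. One more unary predicate on a board encodes an arbitrary bipartite graph between its rows and columns.

(2) In a separately injective array, fix $n$ rows. Each value occurs in these rows in at most $n$ columns. We can therefore choose $n$ columns greedily to obtain an $n$-grid, contrary to (1).

(3) By indiscernibility, $F$ is either constant or injective in each index. Apply (2). ∎

## 3. Narrow formulas and rank

Fix $\mathcal C$ and $k$ as in Theorem 1. We may assume that every member has a greatest element. Indeed, add a new top element that belongs to no other relation. Formulas about the enlarged structure translate back, without new variables, by treating this element as a separate case at each quantifier. The same translation shows that monadic dependence is preserved.

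Through Proposition 13, $M$ is an $\aleph_1$-saturated model of $\mathrm{Th}(\mathcal C)$. Every nonempty definable subset of $M$ has a least element. Write $0$ and $\top$ for the endpoints, and $x+1$ for the successor of $x<\top$. An *interval* is a set $[u,v)$. For $w<\top$ we also write $[u,w]=[u,w+1)$.

A formula is *narrow* if each of its subformulas has at most $k$ free variables. By renaming, a narrow formula can be written in $\mathrm{FO}^k$. A function is narrow if its graph is defined by a narrow formula without parameters. Unless stated otherwise, undefined function values are set to $0$.

We use two observations throughout.

- If $\theta(x,\bar z)$ is narrow and $|\bar z|+2\le k$, then its $l$-th solution is a narrow function of $\bar z$, for each fixed $l$. Count along the order with two alternating variables.
- Substituting $m$ narrow functions into a narrow formula preserves narrowness if the result has at most $k-m$ free variables. Quantify the $m$ values existentially.

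Fix a narrow formula $\varphi(y,x,\bar z)$ with $|\bar z|\le k-5$. For $J,K\subseteq M$ define
$$\rho_\varphi(J,K)=\sup_{\bar z}\ \operatorname{rank}_{\mathbb F_2}\big(\varphi(y,x,\bar z)\big)_{y\in J,\ x\in K}\ \in\mathbb N\cup\{\infty\}.$$
The supremum is over all values of $\bar z$ in $M$. We usually omit the subscript.

The function $\rho$ is monotone and subadditive in each argument. It is at most $1$ if either argument is a singleton. An inequality $\rho(J,K)>n$ is always witnessed by finite subsets. Exchanging $x$ and $y$ transposes the matrices, so each statement below has a symmetric version.

**Lemma 6.** *For each $n$, the relation $\rho([u,v),[a,a'))\ge n$ is narrow in $u,v,a,a'$.*

*Proof.* Hold $\bar z,u,v,a$ fixed; these are at most $k-2$ variables. Choose a basis of the columns greedily. Let $\beta_i(x)$ say that $x$ is the least element $\ge a$ whose column on $[u,v)$ lies outside the span of the previous $i-1$ basis columns. The $i$-th basis column is defined by
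$$\gamma_i(y)=\exists x\,\big(\beta_i(x)\wedge\varphi(y,x,\bar z)\big).$$
Lying outside the span is expressed by
$$\bigwedge_{S\subseteq[i-1]}\exists y\in[u,v)\ \Big(\varphi(y,x,\bar z)\oplus\bigoplus_{j\in S}\gamma_j(y)\Big).$$
This recursion, including minimisation, needs only two further free variables at a time. The required formula is $\exists x\,(x<a'\wedge\exists\bar z\,\beta_n(x))$. ∎

**Lemma 7.** *There is $d\ge1$ for which there are no pairwise disjoint intervals $J_1,\dots,J_d$ and pairwise disjoint intervals $K_1,\dots,K_d$ with $\rho(J_j,K_i)>d$ for all $i,j$.*

*Proof.* Otherwise Ramsey's theorem and saturation give two infinite sequences $(J_j)$ and $(K_i)$, each of pairwise disjoint intervals, whose endpoint pairs are mutually indiscernible and which satisfy $\rho(J_j,K_i)=\infty$.

Let $D(x,x';\bar z,u)$ be the least $y\ge u$ at which $\varphi(y,x,\bar z)$ and $\varphi(y,x',\bar z)$ differ. We show that $D$ has an $n$-grid for every $n$, contradicting Lemma 5.

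Choose the lexicographically least tuple $(\bar z_{ij},x_{ij1},\dots,x_{ij2^n})$ such that the $x_{ijl}$ lie in $K_i$ and have distinct columns on $J_j$ at the parameter $\bar z_{ij}$. Its entries are definable functions of the endpoints. Since the $K_i$ are disjoint, $x_{ijl}$ depends on $i$. By Lemma 5(3), it does not depend on $j$.

Write $x_l=x_{1jl}$, and let $u_j$ be the left endpoint of $J_j$. For each $j$, the elements
$$D(x_l,x_{l'};\bar z_{1j},u_j),\qquad l<l',$$
lie in $J_j$ and distinguish $2^n$ columns. At least $n$ of them are therefore distinct. By indiscernibility, the same $n$ pairs $(l,l')$ give distinct values for every $j$. As the $J_j$ are disjoint, this yields an $n$-grid. ∎

## 4. Separation by four parameters

A set $B\subseteq M$ is *closed* if it is closed under all narrow functions of arity at most four. Such a set contains $0$ and $\top$ and is closed under successor. Fix a countable closed set $B$.

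A *$B$-interval* is an interval with endpoints in $B$. A *gap* $p$ is a partition $B=p^-\cup p^+$ in which $p^-$ is a nonempty initial segment with no greatest element. Its *neighbourhoods* are the intervals $[u,v)$ with $u\in p^-$ and $v\in p^+$. We also say that these intervals *contain* $p$. Distinct gaps have disjoint neighbourhoods. Every $e\in M\setminus B$ determines a gap, since $B$ is closed under successor.

Extend $\rho$ to gaps by taking the minimum over their neighbourhoods. Call the ordered pair $(p,q)$ *linked* if $\rho(p,q)=\infty$.

Closedness gives the following principle.

> **Localisation.** Let $K$ be a $B$-interval. If $\rho(p,K)>n$ and $u\in p^-$, then $\rho([u,u'),K)>n$ for some $u'\in p^-$.

To see this, let $w$ be least with $\rho([u,w],K)>n$. It is a narrow function of three elements of $B$, so $w\in B$. Rank is witnessed by finite sets, so $w<v$ for every $v\in p^+$. Thus $w\in p^-$, and $u'=w+1$ works.

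**Lemma 8.** *For each gap $p$, only finitely many pairs $(p,q)$ are linked. Moreover, there is $N$ such that $\rho(p,K)\le N$ for every $B$-interval $K$ containing none of these gaps $q$.*

*Proof.* Take $d$ from Lemma 7. Call $\rho(p,K)$ the *weight* of $K$; it is subadditive. There cannot be $d$ disjoint $B$-intervals of weight greater than $d$: repeated localisation would produce $d$ disjoint intervals, each of rank greater than $d$ against all of them. Consequently, fewer than $d$ gaps $q$ have $\rho(p,q)>d$. Let $d'\ge d$ bound all finite values of $\rho(p,q)$.

Suppose $K=[a,a')$ contains no linked gap. We claim that $K$ has a finite partition into $B$-intervals of weight at most $d'$. Consider the $u\in B$ such that $u\le a$ or $[a,u)$ has such a partition. They form an initial segment of $B$. If it omits $a'$, it has no greatest element, because a singleton can always be appended. It therefore defines a gap in $K$. That gap has a neighbourhood of weight at most $d'$, which extends a partition past the gap. This contradiction proves the claim.

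Group consecutive pieces, ending each group as soon as its weight exceeds $d$. Each completed group has weight at most $d+d'$, and there are fewer than $d$ of them. The remainder has weight at most $d$. Hence $N=d(d+d')$ works. ∎

For $\bar u\in M^4$, a *$\bar u$-set* is a subset of $M$ defined by a narrow formula $\theta(y,\bar u)$. These sets form a Boolean algebra.

Say that $a,a'$ are *separated over $\bar u$* if, for every narrow $\varphi(y,x,\bar z)$ with $|\bar z|\le k-5$, there are $\bar u$-sets $J\ni a$ and $K\ni a'$ with $\rho_\varphi(J,K)<\infty$. This relation is symmetric.

**Lemma 9 (Separation).** *For every $e\in M\setminus B$ there is $\bar u\in M^4$ such that:*

1. *every formula over $B\cup\{e\}$ satisfied by $\bar u$ is satisfied by a tuple in $B^4$;*
2. *$e$ is separated over $\bar u$ from every $b\in B$.*

*Proof.* Let $p$ be the gap of $e$. Regard a quadruple as the endpoints of two intervals
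$$H=[u_1,v_1),\qquad J=[u_0,v_0).$$
Call a subset of $B^4$ *large* if, for every sufficiently small neighbourhood $H$ of $p$, it contains $(H,J)$ for every sufficiently small neighbourhood $J$ of $p$. How small $J$ must be may depend on $H$.

The large sets form a proper filter. Extend it to an ultrafilter. By saturation, choose $\bar u$ satisfying every formula over $B\cup\{e\}$ whose solution set in $B^4$ belongs to the ultrafilter. This gives (1).

For (2), fix $\varphi$ and $b$. If $b=\top$, use $K=\{\top\}$. Assume $b<\top$. Let $q_1,\dots,q_m$ be the gaps with $(p,q_i)$ linked. Choose $N\ge1$ that works in Lemma 8 for $p$, and in its symmetric version for each $q_i$. Put
$$K(w)=\{x<w:\rho(J,[x,w))\le N\}.$$
If this set is nonempty, it equals $[x_0,w)$ for its least element $x_0$. Thus $\rho(J,K(w))\le N$.

It suffices to find finitely many narrow functions $w(H,J)$ such that, for a large set of $(H,J)$, one of them satisfies
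$$b<w\quad\text{and}\quad\rho(J,[b,w))\le N.\tag{$*$}$$
Indeed, one of them then satisfies $(*)$ at $\bar u$, and $J\ni e$ and $K(w)\ni b$ are the required sets.

If no $q_i$ lies above $b$, take $w=\top$. Otherwise let $q$ be the first one above $b$.

*Step 1: an auxiliary interval.* Let $H$ be small enough to contain no gap $p'\ne p$ with some $(p',q_i)$ linked. There are only finitely many such $p'$ to avoid.

Since $\rho(H,q)=\infty$, localisation gives $b'\in q^-$ with
$$\rho(H,[b,b'))>3N.$$
The interval $[b,b')$ contains no $q_i$. So there is a neighbourhood $H'\subseteq H$ of $p$ with
$$\rho(H',[b,b'))\le N.$$
By subadditivity, one of the two intervals forming $H\setminus H'$, call it $I$, satisfies
$$\rho(I,[b,b'))>N.$$

The interval $I$ contains no gap linked to any $q_i$. Hence the $q_i$ have disjoint neighbourhoods $U_i$ with $\rho(I,U_i)\le N$. The rest of $[0,\top)$ consists of at most $m+1$ $B$-intervals containing no $q_i$. For every sufficiently small $J\subseteq H'$, each of these has rank at most $N$ against $J$.

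For such $J$, we have partitioned $[0,\top)$ into at most $2m+1$ intervals, each of rank at most $N$ against $I$ or against $J$.

*Step 2: a definable partition.* For an arbitrary interval $I'$, put $w_0(I')=0$. Let $w_{j+1}(I')$ be the least $w\in[w_j(I'),\top)$ such that $[w_j(I'),w]$ has rank greater than $N$ against both $I'$ and $J$. If there is none, put $w_{j+1}(I')=\top$.

These are narrow functions of the endpoints of $I'$ and $J$. Each piece $[w_j(I'),w_{j+1}(I'))$ has rank at most $N$ against $I'$ or against $J$. By induction on $j$, enlarging $I'$ can only decrease $w_j(I')$.

Call $I'$ *good* if $w_{2m+1}(I')=\top$. The interval $I$ is good: by induction, $w_j(I)$ is at least the right endpoint of the $j$-th interval in the partition from Step 1.

Suppose $I$ has the form $[u_1,t)$. Define
$$w_j^*=\min\{w_j(I'): I'=[u_1,t')\text{ is good},\ t'\in M\},\qquad 0\le j\le 2m+1.$$
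If $I$ has the form $[t,v_1)$, use the intervals $[t',v_1)$ instead. The two alternatives give finitely many narrow functions of $(H,J)$ alone.

The intervals in either family form a chain. Choose a good interval attaining each of the finitely many minima, and take the largest of these and $I$. By monotonicity, this is a good interval $I^*\supseteq I$ with $w_j(I^*)=w_j^*$ for all $j$.

*Step 3: the piece containing $b$.* Choose $j$ with $w_j^*\le b<w_{j+1}^*$. If this piece has rank at most $N$ against $J$, then $w_{j+1}^*$ satisfies $(*)$.

Otherwise it has rank at most $N$ against $I^*$, so it cannot contain $[b,b')$. Then $w_{j+1}^*<b'$, and
$$\rho(J,[b,w_{j+1}^*))\le\rho(H',[b,b'))\le N.$$
Again $(*)$ holds. ∎

## 5. Eliminating parameters

Fix $B,e,\bar u$ as in Lemma 9. A property holds *near $e$* if it holds throughout some $\bar u$-set containing $e$.

Because $\rho$ takes a supremum over all auxiliary parameters, we can eliminate parameters one at a time while keeping the same $\bar u$.

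**Lemma 10.** *Suppose $a$ is separated over $\bar u$ from each of $a_1,\dots,a_n$. Let $\varphi(y,x_1,\dots,x_n,\bar z,\bar u)$ be narrow, with $n+|\bar z|\le k-8$. Then there are $\bar u$-sets $J\ni a$ and $K_i\ni a_i$, and finitely many narrow formulas $\psi_l(y,\bar z,\bar u)$, with the following property. For every value of $\bar z$ and every $\bar x\in\prod_iK_i$, the formula $\varphi$ agrees on $J$ with one of the $\psi_l$.*

*Proof.* Induct on $n$, the case $n=0$ being trivial. Apart from $y$ and $x_n$, the formula has at most
$$(n-1)+|\bar z|+4\le k-5$$
free variables. Separation gives $\bar u$-sets $J\ni a$ and $K_n\ni a_n$ on which the rank is bounded by some $N$, for all values of these other variables.

Call $x_n\in K_n$ a *leader* if no smaller element of $K_n$ has the same column on $J$. Every column is represented by a leader, and there are at most $2^N$ leaders. The definition uses three variables besides the other parameters. So the $l$-th leader is a narrow function $h_l(x_1,\dots,x_{n-1},\bar z,\bar u)$.

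Substitute each $h_l$ for $x_n$, apply the induction hypothesis, and intersect the finitely many resulting sets. ∎

**Corollary 11.** *If $\varphi$ is narrow, $\bar b$ is a tuple of at most $k-8$ elements of $B$, and $\varphi(e,\bar b,\bar u)$ holds, then $\varphi(y,\bar b,\bar u)$ holds near $e$.*

*Proof.* Apply Lemma 10 with $\bar z$ empty, and intersect $J$ with the set defined by the appropriate $\psi_l$. ∎

**Lemma 12.** *Let $g(y,\bar x,\bar u)$ be a narrow function with $|\bar x|\le3$, and let $\bar b$ be from $B$. Near $e$, the function $g(y,\bar b,\bar u)$ is either constant or equal to a narrow function $g'(y,\bar u)$.*

*Proof.* Induct on $|\bar b|$. The empty case is trivial. Write $\bar b=(b,\bar c)$ and $G(y,x)=g(y,x,\bar c,\bar u)$.

Apply Lemma 10 twice, with $\bar z$ standing for $\bar c$:

- to $G(y,x)=G(y,x')$, eliminating $x,x'$, with $a=e$ and $a_1=a_2=b$;
- to $G(y,x)=G(y',x)$, eliminating $y,y'$, with $a=b$ and $a_1=a_2=e$.

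Both applications are allowed because $2+|\bar c|\le4\le k-8$. After intersecting, we obtain $\bar u$-sets $J\ni e$ and $K\ni b$ for which both of the following families are finite:
$$\{y\in J:G(y,x)=G(y,x')\}\quad(x,x'\in K),$$
$$\{x\in K:G(y,x)=G(y',x)\}\quad(y,y'\in J).$$

Declare $y,y'\in J$ equivalent if $G(y,\cdot)$ and $G(y',\cdot)$ partition $K$ into the same fibres. Define an equivalence on $K$ symmetrically. Both equivalences have finitely many classes. Let $Y$ be the class of $e$ and $X$ the class of $b$.

Each class is specified by the position of its least element among the least elements of all classes. Thus $X$ and $Y$ are narrowly definable from $\bar c,\bar u$. Outside the formulas for $g,J,K$, these definitions need at most ten free variables at a time.

The sets $G(Y,b)$ and $G(e,X)$ cannot both be infinite. Otherwise choose infinitely many $y_i\in Y$ with distinct $G(y_i,b)$, and infinitely many $x_j\in X$ with distinct $G(e,x_j)$. By the definition of the equivalences, $G(y_i,x_j)$ is injective in each index. This contradicts Lemma 5(2).

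If $G(Y,b)$ is finite, then $G(e,b)$ is its $l$-th element for some $l$. The statement "$G(y,b)$ is the $l$-th element of $G(Y,b)$" is narrow in $y,\bar b,\bar u$. By Corollary 11 it holds near $e$, so $G(y,b)$ is constant near $e$.

If $G(e,X)$ is finite, then $G(e,b)$ is its $l$-th element for some $l$. Let $h(y,\bar c,\bar u)$ be the $l$-th element of $G(y,X)$. This function is narrow. By Corollary 11, $G(y,b)=h(y,\bar c,\bar u)$ near $e$. Apply the induction hypothesis to $h$. ∎

## 6. Proof of Theorem 1

For every narrow $\theta(y,\bar x)$ with $|\bar x|\le4$, add a function symbol for its least solution, with default value $0$. Let $T^*$ be the resulting definitional extension of $\mathrm{Th}(\mathcal C)$. Its language is countable. The substructures of $M$ in this language are exactly the closed sets.

**Proposition 13.** *Let $B\subseteq M$ be countable and closed. If a quantifier-free formula $\theta(y)$ of the extended language, with parameters from $B$, has a solution in $M$, then it has one in $B$.*

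*Proof.* Let $e\notin B$ be a solution, and take $\bar u$ from Lemma 9.

We claim that each term $\tau(y)$ over $B$ agrees near $e$ either with a constant in $B$ or with a narrow function $g(y,\bar u)$. This is clear for $y$ and for parameters. Consider $\tau=f(\tau_1,\dots,\tau_m)$, where $m\le4$.

If all the $\tau_i$ agree near $e$ with constants in $B$, so does $\tau$. Otherwise $\tau$ agrees near $e$ with a function $g(y,\bar b,\bar u)$, where $\bar b$ consists of at most three elements of $B$. This function is narrow: its graph uses $y$, $\bar u$, the at most four arguments of $f$, and the output, so at most ten variables.

By Lemma 12, it only remains to treat the case in which $\tau$ is constant on a $\bar u$-set $Z(\bar u)\ni e$. We must show that the constant lies in $B$. By Lemma 9(1), there is $\bar u'\in B^4$ such that $e\in Z(\bar u')$ and $\tau$ is constant on $Z(\bar u')$. Closedness gives $y_0=\min Z(\bar u')\in B$. Hence $\tau(e)=\tau(y_0)\in B$, proving the claim.

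Now consider an atom of $\theta$. Near $e$, either all its arguments are constant, or it is equivalent to a formula $\varphi(y,\bar b,\bar u)$ with $|\bar b|\le r-1\le k-8$. This formula is narrow, since the substitution needs at most $r+5$ variables. Apply Corollary 11 to it or to its negation. In either case, the atom has constant truth value near $e$.

Thus $\theta$ holds throughout some nonempty $\bar u$-set $Z(\bar u)$. By Lemma 9(1), the same is true of $Z(\bar u')$ for some $\bar u'\in B^4$. The least element of that set is a solution in $B$. ∎

Let $\theta(y,\bar x)$ be quantifier-free in the extended language. Apply Proposition 13 in arbitrary $\aleph_1$-saturated models, with $B$ generated by the values of $\bar x$. It shows that
$$T^*\cup\{\exists y\,\theta(y,\bar x)\}\cup\{\neg\theta(\tau(\bar x),\bar x):\tau\text{ a term}\}$$
is inconsistent. By compactness, $\exists y\,\theta$ is equivalent to a finite disjunction of formulas $\theta(\tau(\bar x),\bar x)$. Hence **$T^*$ eliminates quantifiers.**

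It remains to translate a quantifier-free formula with free variables $\bar x$ back into the original language. Fix a pool of $k$ further variable names. For $z$ in the pool, translate $z=f(\tau_1,\dots,\tau_m)$ recursively as
$$\exists z_1\dots z_m\Big(\bigwedge_i z_i=\tau_i\ \wedge\ z=f(z_1,\dots,z_m)\Big),$$
using distinct pool variables $z_i\ne z$. The graph of $f$ can be written within the pool. The terms $\tau_i$ involve only $\bar x$, so the pool can be reused in every recursive call. An atom is translated in the same way, by quantifying its at most $r$ arguments. All bound variables of the result belong to the pool. This proves Theorem 1. ∎

## 7. Proof of Theorem 2

The colourings of a monadically dependent class by a fixed set of predicates form a monadically dependent class. So Theorem 1 gives (a)⇒(b), and (b)⇒(c) is immediate.

For the converse we use two known theorems.

**Braunfeld–Laskowski [7, Theorem 1.2].** If a universal theory is not monadically NIP, it admits pre-coding by an existential formula. In particular, in some model there are tuples $\bar d_s$ ($s\in\mathbb N$), elements $c_{st}$ ($s<t$), and an existential formula $\varphi$, possibly with parameters, such that
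$$\varphi(\bar d_s,\bar d_t,c_{st}),\qquad
\neg\varphi(\bar d_{s'},\bar d_t,c_{st})\ \ (s'<s),\qquad
\neg\varphi(\bar d_s,\bar d_{t'},c_{st})\ \ (t'>t).$$

**Rossman [16].** For fixed $h$, constant-depth circuits detecting an $h$-clique in $m$-vertex graphs require size $\omega(m^{h/4})$.

### (c) implies (a)

Suppose $\mathcal C$ is not monadically dependent. We first construct $m\times m$ boards in members of $\mathcal C$ of size $O(m^2)$.

By compactness, the universal theory of $\mathcal C$ is not monadically NIP. Take a configuration as above. Let $\bar w_{st}$ consist of $c_{st}$ and witnesses for the existential formula $\varphi(\bar d_s,\bar d_t,c_{st})$. By Ramsey's theorem, assume that atomic facts about the parameters and the coordinates of the $\bar d_s$ and $\bar w_{st}$ depend only on the coordinate positions and the order type of the indices.

Let $M_n$ be the substructure on the parameters and the tuples with indices in $[n]$. It has size $O(n^2)$. It belongs to $\mathcal C$, because it is finite, it satisfies the universal theory, and $\mathcal C$ is hereditary. The displayed conditions remain true in $M_n$.

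The structures $M_n$ are uniformly interpreted in $([n],<)$. Thus a fixed formula about their elements translates into a fixed formula about the indices, for each choice of coordinate positions.

In $M_n$, let $F(\bar x',\bar x;\bar y,\bar y')$ be the least $z$ satisfying
$$\varphi(\bar x,\bar y,z)\wedge\neg\varphi(\bar x',\bar y,z)\wedge\neg\varphi(\bar x,\bar y',z).$$
For a large constant $L$, take $n=(2m+1)L$ and, for $i,j\in[m]$, put
$$\bar a_i=(\bar d_{iL-1},\bar d_{iL}),\qquad
\bar b_j=(\bar d_{(m+j)L},\bar d_{(m+j)L+1}).$$
A solution $z$ exists for each pair $(\bar a_i,\bar b_j)$.

A fixed formula on finite linear orders sees only order and distances below a fixed threshold. Hence, for large enough $L$ independent of $m$, this family is homogeneous for $F$.

Suppose $F(\bar a_i,\bar b_j)=z$ were independent of $i$. Then the truth value of $\varphi(\bar d_s,\bar d_{(m+j)L},z)$ would change at least $m$ times as $s$ increases. But a fixed formula with parameters defines a union of boundedly many intervals in $([n],<)$. This is impossible for large $m$. The same argument applies to $j$.

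By homogeneity, $F(\bar a_i,\bar b_j)$ is therefore injective in each index. Values in different rows and different columns are also distinct. Otherwise homogeneity would let us move one row index while keeping the equality, contradicting injectivity in that index. We have a homogeneous $m$-grid, and Lemma 4 gives the required boards.

Encode a graph on $[m]$ by marking the diagonal of an $m\times m$ board and marking the cell $(i,j)$ whenever $ij$ is an edge. For each $h$, one sentence says that the encoded graph has an $h$-clique.

If (c) held with $\ell$ variables, evaluating the equivalent $\mathrm{FO}^\ell$ sentence would give constant-depth circuits of size $O(m^{2\ell})$. Here the structure and all colours except the edge marks are hard-wired. For $h=8\ell+8$, this contradicts Rossman's theorem.

### Ordered graphs without colours

The equivalence of (a) and (d) is proved in [4]. Theorem 1 gives (a)⇒(e), and (e)⇒(f) is immediate. We prove that unbounded twin-width contradicts (f).

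By [4, Theorem 1], a hereditary class of ordered graphs of unbounded twin-width contains the encodings of all permutations under one of the following 25 schemes.

- The vertices are the points, ordered by $<_1$, and the edges are the inversions.
- Each point $x$ gives two vertices $x_L,x_R$. The left vertices, ordered by $<_1$, precede the right vertices, ordered by $<_2$. Each side is a clique or an independent set. Adjacency of $x_L$ and $y_R$ is given by one fixed condition among $x=y$, $x\ne y$, $x\le_i y$ and $x\ge_i y$, with $i\in\{1,2\}$.

In each scheme the permutation is first-order recoverable. This is clear for inversions. In the other schemes, given the division into two sides, partners are defined as unique neighbours, unique non-neighbours, or first or last neighbours on the opposite side. The correct division is the only one at which this rule gives a bijection, since the sides must have equal size.

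Colours can also be encoded. Number the possible combinations of unary predicates by $c\ge1$. Replace each point of colour $c$ by a block, consecutive in both orders, with pattern
$$2,4,1,3,5,6,\dots,4+c.$$
The pattern $2413$ has no subset of size two or three that is consecutive in both orders. An occurrence of $2413$ that is consecutive in both orders therefore lies in one block or meets four blocks. The latter is impossible because blocks have at least five points. So these occurrences mark exactly the starts of the blocks, and the coloured permutation is first-order recoverable.

Composing the two encodings, each vertex is an original point together with a tag from a fixed finite set. Atomic relations between vertices are determined by their tags and the atomic type of the original points. Hence $\mathrm{FO}^\ell$ sentences about the encoding translate back to $\mathrm{FO}^\ell$ sentences about coloured permutations.

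Thus (f) would imply (c) for the hereditary class of all permutations. That class is not monadically dependent: give $[n]^2$ its two lexicographic orders, and mark the first row and first column to obtain a board. This contradicts (c)⇒(a), and completes the proof. ∎

## 8. Permutation patterns

*Proof of Corollary 3.* Let $\pi\oplus\pi$ consist of two disjoint copies of $\pi$, one below the other in both orders. The permutations avoiding $\pi\oplus\pi$ have bounded twin-width and are monadically dependent [12, 5]. By Theorem 1, some $\psi\in\mathrm{FO}^{12}$ expresses containment of $\pi$ on this class.

Using a thirteenth variable $x$, write the sentence
$$\exists x\ \big(\psi\text{ relativised to }\{y:y\le_1x\}\big).$$
If a permutation avoids $\pi$, every prefix belongs to the class and falsifies $\psi$.

If it contains $\pi$, take its shortest prefix containing $\pi$. Every copy of $\pi$ in that prefix uses its last point. The prefix therefore avoids $\pi\oplus\pi$, and it satisfies $\psi$. ∎

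## 9. Limits and open questions

Well-ordering cannot be dropped from Theorem 1. Following Venema's example [17], consider $(\mathbb Q,<,E)$, where $E$ is an equivalence relation with $n$ dense classes. This structure is monadically dependent, since it is definable in a coloured linear order. In the $n$-pebble game it cannot be distinguished from the structure with $n+1$ dense classes, because an unused class is always available in every interval. So no absolute bound holds for arbitrary linear orders. In particular, Theorem 1 does not subsume the dense-order results of [2, 10].

We have not determined the best constant for ordered graphs. We also leave open whether monadic dependence implies the stronger variable property of [2], in which free variables are counted, on finite ordered structures.
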